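\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{example}[dfn]{Example}
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\Si{\Sigma}
\def\Ga{\Gamma}
\def\fm{\mathfrak{m}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\title[Weight modules with inner breaks]
{Simple weight modules with arbitrary inner breaks over twisted generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We classify all simple weight modules with finite-dimensional weight spaces over a regular twisted generalized Weyl algebra whose base ring is a noetherian algebra over an algebraically closed field. No condition is placed on the orbit or on the breaks. Each module is given by explicit formulas in terms of a periodic quiver in $\Z^n$, a point of a birational extension of the base ring, and a simple module over a noncommutative torus. The statement fails without the noetherian hypothesis. We apply it to quantized Weyl algebras of any rank.
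\end{abstract}
\maketitle

\section{Introduction}
Generalized Weyl algebras go back to Bavula \cite{B}, and their weight modules in rank one were determined in \cite{DGO}. Mazorchuk and Turowska \cite{MT} extended the construction to twisted generalized Weyl algebras (TGWAs). These are $\Z^n$-graded algebras generated over a commutative ring $R$ by elements $X_i,Y_i$. A TGWA is the quotient of an explicitly presented algebra by an ideal whose generators are not known in general. Before one passes to the quotient, the classification of simple weight modules is a wild problem \cite[Remark 1]{MT}. The simple graded weight modules were constructed in \cite{MPT}.

The most general result on ungraded modules that we know of is due to Hartwig \cite{H1}. For $R$ finitely generated over an algebraically closed field, he classified the locally finite simple weight modules which have \emph{no proper inner breaks}, in terms of noncommutative tori. He also showed that this condition leaves out some modules, already for a quantized Weyl algebra of rank two \cite[Example 6.7]{H1}.

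Later work treats special orbits or special algebras. The condition holds automatically on orbits with trivial stabilizer \cite[Theorem 8.8]{FH2}, and such orbits are also the setting of \cite{GRW}. It holds for the noncommutative Kleinian fiber products as well, whose modules are described in \cite{H2} by regions of a lattice on a cylinder. Weyl algebras in all characteristics are covered by \cite{BBF}. For quantized Weyl algebras, generic parameters are studied in \cite{FRS}. At roots of unity the simple modules are known in rank two \cite{BM1,Be}, and those of maximal dimension are known in any rank under a condition on the parameters \cite{BM2}.

In this paper we remove the condition on breaks. Our main result, Theorem \ref{thm:main}, is a complete and irredundant classification of the locally finite simple weight modules over any regular TGWA with noetherian base ring. Regularity is the setting of \cite{FH1}. It is not required in \cite{H1}, but it holds whenever $R$ is a domain which embeds in the algebra. The modules are given by the explicit formula \eqref{eq:action}. In particular each of them has a basis in which all $X_i$ and $Y_i$ map basis vectors to multiples of basis vectors (Corollary \ref{cor:monomial}). Compared with \cite{H1} there are two new invariants: a quiver which may cross breaks in one direction, and a point of a birational extension of $R$. The point can vary continuously over a fixed weight (Example \ref{ex:family}). If $R$ is not noetherian, the theorem fails and the problem contains the classification of irreducible pairs of invertible matrices (Example \ref{ex:wild}).

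For general $R$ the parameters are described by commutative algebra, and for domains by shortest paths in a lattice (Proposition \ref{prop:short}). We list them outright for algebras of type $(A_1)^n$ (Theorem \ref{thm:A1n}), and hence for quantized Weyl algebras with arbitrary rank and parameters (Theorem \ref{thm:qweyl}). At roots of unity this gives all simple modules, as asked for in a problem of Walton that is recalled, and solved in rank two, in \cite{Be}.

The main new tool is Proposition \ref{prop:key}, on reductions of the products $I\tau(I)\cdots\tau^{k}(I)$. Its conclusion has the shape of a joint reduction in the sense of Rees \cite{Re}. Such products also define the na\"{\i}ve blowups of \cite{KRS}, whose point modules are related to commutative blowups \cite{NS}. We further use the reductions of Northcott and Rees \cite{NR}, Razmyslov's central polynomials \cite{Ra}, and the familiar device of separating the even from the odd factors in a product of matrices. The construction in Section \ref{sec:explicit} extends that of \cite[Section 5]{H1}.

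Section \ref{sec:definitions} introduces the algebras and the parameters. Section \ref{sec:preliminaries} contains facts about quivers and ideals. In Section \ref{sec:subalg} we study a single weight space and extract the parameters from it. The classification is proved in Section \ref{sec:explicit}, and Section \ref{sec:qweyl} contains the application.

\section{Definitions}\label{sec:definitions}

\subsection{Regular TGWAs}
Throughout, $K$ is an algebraically closed field of any characteristic and $R$ is a commutative $K$-algebra. Let $\si_1,\ldots,\si_n$ be commuting $K$-automorphisms of $R$, let $t_1,\ldots,t_n\in R$, and let $\mu_{ij}\in K^*$ for $i\ne j$. We write $g(r)=\si_1^{g_1}\cdots\si_n^{g_n}(r)$ for $g\in\Z^n$. Adjoin to $R$ generators $X_i,Y_i$ of degrees $e_i,-e_i\in\Z^n$, subject to
\begin{gather}
X_ir=\si_i(r)X_i,\quad Y_ir=\si_i^{-1}(r)Y_i,\quad Y_iX_i=t_i,\quad X_iY_i=\si_i(t_i),\label{eq:rel1}\\
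X_iY_j=\mu_{ij}Y_jX_i\quad(i\ne j).\label{eq:rel2}
\end{gather}
The TGWA $A$ is the quotient of this algebra by the largest graded ideal whose degree zero part vanishes.

We always assume that $A$ is \emph{regular}, meaning that the $t_i$ are not zero divisors and that $R\to A$ is injective. Given the first condition, the second is equivalent by \cite[Theorem A]{FH1} to
\begin{equation}\label{eq:consistent}
\si_i\si_j(t_it_j)=\mu_{ij}\mu_{ji}\si_i(t_i)\si_j(t_j),\qquad
t_j\,\si_i\si_k(t_j)=\si_i(t_j)\si_k(t_j)
\end{equation}
for distinct indices.

A \emph{word} is a product of the letters $X_i,Y_i$. We have $A_0=R$, and each $A_g$ is generated as a right $R$-module by the finitely many reduced words of degree $g$; these do not contain both $X_i$ and $Y_i$ for any $i$ \cite[Corollary 3.3]{H1}. For $L\subseteq\Z^n$ put $A_L=\bigoplus_{g\in L}A_g$.

Let $T$ be the multiplicative set generated by all $g(t_i)$ and put $Q=T^{-1}R$. The elements of $A$ killed by a member of $T$ form a graded ideal meeting $R$ trivially, so they are zero. By \eqref{eq:rel1}, $T$ is an Ore set. Thus $A$ embeds in the graded algebra $\hat A=T^{-1}A$, in which $\hat A_0=Q$, all words are invertible, and $ar=g(r)a$ for $a\in\hat A_g$, $r\in Q$. Computing $X_iX_jY_iX_i$ in two ways gives
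\begin{equation}\label{eq:square}
(X_jX_i)^{-1}X_iX_j=\mu_{ji}\,\si_j^{-1}(t_i)/t_i\qquad(i\neq j).
\end{equation}

\subsection{Weight modules}
An $A$-module $M$ is a \emph{weight module} if it is the sum of the spaces $M_\fm=\{v\in M\mid\fm v=0\}$, where $\fm$ runs over the maximal ideals of $R$. It is \emph{locally finite} if these spaces are finite-dimensional over $K$. In that case $R/\fm=K$ whenever $M_\fm\neq0$. We have $A_gM_\fm\subseteq M_{g(\fm)}$, and we denote the stabilizer of $\fm$ by $\Z^n_\fm$.

For a word $w$, let $w^*$ be obtained by reversing it and interchanging $X_i$ with $Y_i$. Following \cite{H1}, a simple weight module has \emph{no proper inner breaks} if $wM_\fm\ne0$ implies $w^*w\notin\fm$.

\subsection{Paths and their ratios}
Let $\Delta$ be the quiver with vertex set $\Z^n$ which has, for all $g$ and $i$, an arrow $g\to g+e_i$ labelled $X_i$ and an arrow $g+e_i\to g$ labelled $Y_i$. These two arrows form an \emph{edge}, to which we attach the element $(-g)(t_i)$. The edge is a \emph{break} for $\fm$ if this element lies in $\fm$.

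A \emph{path} follows arrows forwards and may be trivial. A \emph{walk} may also follow arrows backwards. We compose from right to left. For a walk $\ga$ from $g$ to $h$, let $w_\ga\in\hat A_{h-g}$ be the product of its labels, where an arrow followed backwards contributes the inverse of its label. Fix words $u_g$ of degree $g$, with $u_0=1$, and put $\langle\ga\rangle=u_h^{-1}w_\ga u_g$. This is a unit of $Q$, and it is multiplicative in $\ga$.

Two paths $p,q$ from $g$ to $h$ are called \emph{parallel}, and their \emph{ratio} is
\[
[p/q]=\langle p\rangle/\langle q\rangle=(-g)(w_q^{-1}w_p).
\]
Since $w_q^{-1}w_p=(w_q^*w_q)^{-1}w_q^*w_p$, the relations \eqref{eq:rel1} and \eqref{eq:rel2} express it as a scalar times a Laurent monomial in translates of the $t_i$. A ratio is unchanged if both paths are prolonged by the same path at either end. Translating both paths by $c$ replaces it by $(-c)([p/q])$.

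\subsection{Admissible pairs}
Let $\Si$ be a nonempty subquiver of $\Delta$ which is connected by walks. We write $g\in\Si$ if $g$ is a vertex of $\Si$, and $g\preceq h$ if $\Si$ contains a path from $g$ to $h$. Put
\[
R_\Si=R\big[\,[p/q]\;\big|\;q\text{ is a path in }\Si,\ p\text{ is a parallel path in }\Delta\,\big]\subseteq Q.
\]
Let $\xi\colon R_\Si\to K$ be a $K$-algebra homomorphism, and call $\fm=R\cap\ker\xi$ the \emph{weight} of the pair $(\Si,\xi)$. The \emph{translate} of the pair by $c\in\Z^n$ is $(\Si+c,\xi\circ c)$. Let $G\subseteq\Z^n_\fm$ be the stabilizer of the pair.

\begin{dfn}
The pair $(\Si,\xi)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\xi([p/q])=0$ whenever $q$ lies in $\Si$ and $p$ does not;
\item[(A2)] for all $g,h\in\Si$ there is $c\in G$ with $g\preceq h+c$.
\end{enumerate}
It is \emph{locally finite} if each coset of $\Z^n_\fm$ contains only finitely many $G$-orbits of vertices of $\Si$.
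\end{dfn}

If $p$ and $q$ both lie in $\Si$, then $[p/q]$ is a unit of $R_\Si$, so $\xi([p/q])\neq0$. Taking $q$ trivial, we see that an edge at a vertex of an admissible pair has both of its arrows in $\Si$ if and only if it is not a break.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Periodic quivers}
\begin{lem}\label{lem:directed}
Let $\Si\subseteq\Delta$ be a connected subquiver which is stable under a subgroup $G\subseteq\Z^n$ and satisfies (A2). Let $s\in\Si$, and let $L\subseteq G$ be a subgroup of finite index.

a) For each finite set of vertices of $\Si$ there are $c,c'\in L$ such that $s+c\preceq g\preceq s+c'$ for all $g$ in the set.

b) The elements $c\in L$ with $s\preceq s+c$ generate $L$.

c) If $\ga$ is a closed walk in $\Si$, then $\langle\ga\rangle$ is a unit of $R_\Si$.
\end{lem}
\begin{proof}
a) Suppose $g\preceq h$ and $g\preceq h'$. Choose $d,d'\in G$ with $h\preceq g+d$ and $h'\preceq g+d'$. Translating the relations $g\preceq g+d$ and $g\preceq g+d'$, we find that $g+d+d'$ is a common successor of $h$ and $h'$. So having a common successor is an equivalence relation on vertices. It holds for the two ends of an arrow, hence for any two vertices.

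By induction and (A2), the given set together with $s$ has a common successor $s+c'$ with $c'\in G$. As $s\preceq s+c'\preceq s+2c'\preceq\cdots$, we may take $c'\in L$. Reversing all arrows gives $c$.

b) For $d\in L$, apply a) to $\{s,s+d\}$ and write $d=c'-(c'-d)$.

c) Choose a common successor of the vertices $h$ of $\ga$, and a path $q_h$ in $\Si$ from each $h$ to it. The factors $\langle q_h\rangle$ cancel in the following product over the arrows $\al\colon h\to h'$ of $\ga$, where the sign records the direction of travel:
\begin{equation}\label{eq:closed}
\langle\ga\rangle=\prod_\al\,[q_{h'}\al/q_h]^{\pm1}.
\end{equation}
Each factor is a unit of $R_\Si$.
\end{proof}

\subsection{Twisted products of ideals}
An ideal $I'\subseteq I$ is a \emph{reduction} of $I$ if $I^m=I'I^{m-1}$ for some $m\geq1$. In a noetherian local ring of dimension $d$ with infinite residue field, every ideal has a reduction generated by at most $\max(1,d)$ elements; see \cite{NR} or \cite[Section 8.3]{HS}. The next result transfers the defining equation from powers to twisted products.

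\begin{prop}\label{prop:key}
Let $\tau$ be an automorphism of a noetherian commutative ring, and let $I'$ be a reduction of an ideal $I$. Put $I_k=\tau^k(I)$ and $I'_k=\tau^k(I')$. Then for all large $N$,
\[
I_0I_1\cdots I_{N-1}=\sum_{j=0}^{N-1}I_0\cdots I_{j-1}\,I'_j\,I_{j+1}\cdots I_{N-1}.
\]
\end{prop}
\begin{proof}
Put $J=\sum_{k\in\Z}I_k$ and $J'=\sum_{k\in\Z}I'_k$. These ideals are finitely generated and fixed by $\tau$. Hence $J=\sum_{k\ge l}I_k$ and $J'=\sum_{k\ge l}I'_k$ for every $l$. Since $J$ is a finite sum of ideals $I_k$, each term in the expansion of a high power of $J$ contains a high power of some $I_k$. Thus $J^m=J'J^{m-1}$ for some $m$, and for every $l$,
\begin{equation}\label{eq:tails}
J^m=\sum_{l\le k_1<\cdots<k_m}I'_{k_1}I_{k_2}\cdots I_{k_m}.
\end{equation}

Choose terms $F'_1,F'_2,\ldots$ of this form with nonnegative indices as follows. The first is arbitrary. If the sum of those already chosen is not $J^m$, use \eqref{eq:tails} to find a term which is not contained in that sum and whose indices exceed all previous indices. The process stops because the ring is noetherian. We obtain $F'_1+\cdots+F'_r=J^m$, with pairwise disjoint sets of indices. Let $F_i$ be the product obtained from $F'_i$ by replacing $I'$ with $I$.

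Take any $f_i\in F_i$ for $1\le i\le r$. As $F_i\subseteq J^m$, we can write $f_i=\sum_jf_{ij}$ with $f_{ij}\in F'_j$. The matrix $(\delta_{ij}f_j-f_{ij})$ has zero row sums, so its determinant is zero. Expanding the determinant multilinearly in the columns and using $F'_j\subseteq F_j$, we get
\[
f_1\cdots f_r\in\sum_jF'_j\prod_{i\ne j}F_i.
\]
Take $N$ larger than all indices used, and multiply by the $I_k$ with $0\le k<N$ that were not used. This proves one inclusion, and the other is clear.
\end{proof}

\section{The action on a finite-dimensional weight space}\label{sec:subalg}
In this section $R$ is noetherian, $M$ is a locally finite simple weight module, and $M_\fm\neq0$. Put $H=\Z^n_\fm$. Each nonzero vector of $M_\fm$ generates $M$, so $M_\fm$ is a simple $A_H$-module. By Burnside's theorem the representation $\rho\colon A_H\to E=\End_K(M_\fm)$ is onto.

\subsection{A common eigenvector}
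Define a monoid and a group by
\[
C=\{c\in H\mid 1\in\rho(A_c)\},\qquad \Ga=C-C.
\]
Fix $z_c\in A_c$ with $\rho(z_c)=1$ for $c\in C$. If $h_1,\ldots,h_r$ lie in one coset of $\Ga$, there is $h$ with all $h-h_j\in C$. So finitely many homogeneous elements with congruent degrees can be given the same degree by multiplying them by suitable $z_c$, on either side. We call this \emph{equalizing degrees}. For example, if $g\in H$ then $\rho(A_{g+\Ga})=\rho(A_h)$ for some $h\in g+\Ga$.

\begin{lem}\label{lem:grading}
The spaces $\rho(A_{g+\Ga})$ form a grading of $E$ by $H/\Ga$.
\end{lem}
\begin{proof}
We must show that their sum is direct. Suppose $\sum_j\phi_j=0$, where $\phi_j\in\rho(A_{g_j})$, the $g_j$ are pairwise incongruent, and $\phi_1\ne0$. By \cite{Ra} there is a multilinear polynomial $f$ whose values on $E$ are scalars, not all zero. Since $E\phi_1E=E$, there are images $\psi,\psi',\psi_1,\ldots,\psi_k$ of homogeneous elements such that
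\[
\la_j=f(\psi\phi_j\psi',\psi_1,\ldots,\psi_k)
\]
is nonzero for $j=1$. As $\sum_j\la_j=0$, also $\la_j\ne0$ for some $j\ne1$. But $\la_j\in\rho(A_{g_j+h})$ with $h$ independent of $j$. Hence $g_1+h$ and $g_j+h$ both lie in $C$, a contradiction.
\end{proof}

\begin{thm}\label{thm:eigen}
Every simple $A_\Ga$-submodule of $M_\fm$ is one-dimensional.
\end{thm}
\begin{proof}
Let $W$ be such a submodule, and suppose $d=\dim W\ge2$. By Burnside's theorem and equalizing degrees, there is $g\in\Ga$ for which the action map $\pi\colon A_g\to\End W$ is onto. Clearing denominators, choose an invertible $u\in\hat A_g$ such that $I=u^{-1}A_g$ is an ideal of $R$. Let $\tau$ be the automorphism $r\mapsto(-g)(r)$, and put $P_N=\prod_{k=0}^{N-1}\tau^{2k}(I)$. We claim that there is a well-defined $K$-linear map
\[
\pi_N\colon P_N\to(\End W)^{\otimes N},\qquad
\prod_{k=0}^{N-1}\tau^{2k}(r_k)\mapsto\bigotimes_{k=0}^{N-1}\pi(ur_k)\qquad(r_k\in I).
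\]

Indeed, for $r_k,s_k\in I$ we have
\[
(us_{N-1})(ur_{N-1})\cdots(us_0)(ur_0)=u^{2N}\prod_k\tau^{2k+1}(s_k)\prod_k\tau^{2k}(r_k).
\]
Suppose that a linear combination of products $\prod_k\tau^{2k}(r_k)$ vanishes. Then the corresponding combination of tensors is killed by every map
\[
\phi_0\otimes\cdots\otimes\phi_{N-1}\mapsto\psi_{N-1}\phi_{N-1}\cdots\psi_0\phi_0\qquad(\psi_k\in\End W).
\]
When the $\psi_k$ run over the matrix units, all coordinates of the tensor occur as entries of the resulting matrices. So the tensor is zero, which proves the claim. The map $\pi_N$ is onto, and it vanishes on $\fm P_N$ because $\fm W=0$.

Let $\delta=\max(1,\operatorname{ht}\fm)$ and fix $N$ with $d^{2N}>\delta$. Choose $\delta$ elements of $P_N$ which generate a reduction after localization at $\fm$. Let $P'$ be the ideal generated by them and by $\fm P_N$. At every other maximal ideal $P'$ and $P_N$ have the same localization, so $P'$ is a reduction of $P_N$. Also $\dim\pi_N(P')\le\delta$. Hence some nonzero linear form $\la$ on $(\End W)^{\otimes N}$ vanishes on $\pi_N(P')$.

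Apply Proposition \ref{prop:key} to $P'\subseteq P_N$ and $\tau^{2N}$. For large $m$ it shows that $P_{Nm}$ is spanned by products $\prod_{k<m}\tau^{2Nk}(f_k)$ with all $f_k\in P_N$ and some $f_k\in P'$. The map $\pi_{Nm}$ sends such a product to $\bigotimes_k\pi_N(f_k)$. Thus $\la^{\otimes m}\circ\pi_{Nm}=0$, although $\pi_{Nm}$ is onto and $\la^{\otimes m}\neq0$. This is a contradiction.
\end{proof}

We fix $0\ne v\in M_\fm$ and a character $\chi\colon A_\Ga\to K$ with $av=\chi(a)v$. The next lemma says that $\chi$ defines points on the blowups of the fractional ideals $w^{-1}A_g$.

\begin{lem}\label{lem:point}
Let $w$ be a word of degree $g\in\Ga$ with $\chi(w)\ne0$. The map $w^{-1}a\mapsto\chi(a)/\chi(w)$, for $a\in A_g$, extends to a $K$-algebra homomorphism $\eta_w\colon R[w^{-1}A_g]\to K$ which vanishes on $\fm$.
\end{lem}
\begin{proof}
Put $A'_g=A_g\cap\ker\chi$, $F=w^{-1}A_g$ and $F'=w^{-1}A'_g$. Then $F$ and $F'$ are $R$-submodules of $Q$ with $R\subseteq F=K\oplus F'$ and $\fm\subseteq F'$. Since $R[F]=K+F'R[F]$, it suffices to show that $1\notin F'R[F]$.

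Otherwise $1\in F'F^{m-1}$ for some $m$, and then $F^m=F'F^{m-1}$. Choose $s\in T$ with $sF\subseteq R$. Then $sF'$ is a reduction of $sF$. Apply Proposition \ref{prop:key} with $\tau(r)=(-g)(r)$, cancel the units $\tau^k(s)$ of $Q$, and multiply on the left by $w^N$. As $(A_g)^N=w^N\tau^{N-1}(F)\cdots\tau(F)F$, the result is
\[
(A_g)^N=\sum_j(A_g)^{j}A'_g(A_g)^{N-1-j}.
\]
This gives $\chi(w)^N=0$, a contradiction.
\end{proof}

\subsection{The pair attached to a module}
For $g\in\Z^n$ put $V_g=A_{g+\Ga}v\subseteq M_{g(\fm)}$. Then $A_hV_g\subseteq V_{g+h}$, and $V_{g+c}=V_g$ for $c\in\Ga$.

\begin{lem}\label{lem:lines}
If $0\ne y\in V_g$, then $by=v$ for some homogeneous $b\in A_{-g+\Ga}$. Moreover $\dim V_g\le1$.
\end{lem}
\begin{proof}
Equalizing degrees, write $y=av$ with $a\in A_{g+\Ga}$ homogeneous. Since $M$ is simple, there is a homogeneous $a'$ with $0\neq a'y\in M_\fm$. The degree $h$ of $a'a$ then lies in $H$. The matrix $\phi=\rho(a'a)$ satisfies $\phi=\phi\psi\phi$ for some $\psi\in E$. By Lemma \ref{lem:grading} we may take $\psi=\rho(a'')$ with $a''\in A_{-h+\Ga}$ homogeneous. Now $a''a'y=\psi\phi v$ is nonzero and lies in $A_\Ga v=Kv$. This proves the first statement.

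Suppose $a_1v$ and $a_2v$ are linearly independent, where $a_1,a_2\in A_{g+\Ga}$ are homogeneous of the same degree. Choose a homogeneous $b_1\in A_{-g+\Ga}$ with $\chi(b_1a_1)=1$. Subtracting a multiple of $a_1$ from $a_2$, we may assume $\chi(b_1a_2)=0$. Choose $b_2$ in the same way with $\chi(b_2a_2)=1$, and equalize the degrees of $b_1$ and $b_2$ from the left. Some word $w$ of degree $\deg(b_1a_1)$ has $\chi(w)\ne0$. If $u$ is a word of degree $\deg a_1$, then $w^{-1}b_ia_j=(w^{-1}b_iu)(u^{-1}a_j)$ with both factors in $Q$. So $\det(w^{-1}b_ia_j)=0$. But $\eta_w$ sends this determinant to $\chi(w)^{-2}$, a contradiction.
\end{proof}

Let $\Si$ consist of the vertices $g$ with $V_g\ne0$ and of the arrows $\al\colon g\to h$ with $w_\al V_g\ne0$. By Lemma \ref{lem:lines}, a path $p$ starting at $g$ lies in $\Si$ if and only if $w_pV_g\ne0$.

\begin{prop}\label{prop:pair}
There is an admissible pair $(\Si,\xi)$ of weight $\fm$ such that
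\begin{equation}\label{eq:xi}
w_p=\xi([p/q])\,w_q\quad\text{on }V_g
\end{equation}
whenever $q$ is a path in $\Si$ starting at $g$ and $p$ is parallel to $q$.
\end{prop}
\begin{proof}
The quiver $\Si$ is stable under $\Ga$. By the definition of $V_g$ and Lemma \ref{lem:lines}, each vertex $g$ satisfies $c\preceq g\preceq c'$ for some $c,c'\in\Ga$. Also $0\preceq c$ for $c\in C$, because $\chi(z_c)=1$. Hence $\Si$ is connected and satisfies (A2) with respect to $\Ga$.

For $p,q$ as in the statement, there is a unique $\la(p,q)\in K$ with $w_p=\la(p,q)w_q$ on the line $V_g$. We must show that the residue map $R\to K$ and the assignments $[p/q]\mapsto\la(p,q)$ respect every polynomial relation. A relation involves finitely many ratios $[p_j/q_j]$. Prolonging $p_j$ and $q_j$ by a path in $\Si$ changes neither the ratio nor $\la(p_j,q_j)$. By Lemma \ref{lem:directed}a) we may therefore assume that all these paths go from $c$ to $c'$, where $c,c'\in\Ga$.

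Put $w=w_{q_1}$. The homomorphism $\eta_w$ is nonzero on the units $w^{-1}w_{q_j}$ of $Q$, so it extends to the subring of $Q$ obtained by inverting them. Then $\eta_w\circ c$ restricts to the residue map on $R$, and it sends $[p_j/q_j]$ to $\chi(w_{p_j})/\chi(w_{q_j})=\la(p_j,q_j)$. So the relation is respected, and $\xi$ exists.

Condition (A1) follows from \eqref{eq:xi}. Since $V_{g+c}=V_g$ for $c\in\Ga$, the stabilizer of the pair contains $\Ga$, and (A2) follows.
\end{proof}

\section{Explicit formulas and the classification}\label{sec:explicit}

\subsection{The module attached to a pair}
Let $(\Si,\xi)$ be an admissible pair with $0\in\Si$, weight $\fm$ and stabilizer $G$. For $g\in\Si$ choose a walk $\ga_g$ in $\Si$ from $0$ to $g$, with $\ga_0$ trivial, and put $a_g=w_{\ga_g}$. By Lemma \ref{lem:directed}c), $a_g^{-1}w_\ga$ is a unit of $R_\Si$ for every walk $\ga$ in $\Si$ from $0$ to $g$. For $c\in G$, the product $a_ga_c$ is the element attached to $\ga_c$ followed by $\ga_g+c$. So we can define
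\[
\theta(g,c)=\xi(a_{g+c}^{-1}a_ga_c)\in K^*\qquad(g\in\Si,\ c\in G).
\]

Let $B$ and $N$ be vector spaces with bases $\{b_c\}_{c\in G}$ and $\{v_g\}_{g\in\Si}$. For $c,d\in G$, $g\in\Si$, $h\in\Z^n$ and $a\in A_{h-g}$, put
\begin{gather*}
b_cb_d=\theta(c,d)b_{c+d},\qquad v_gb_c=\theta(g,c)v_{g+c},\\
av_g=\begin{cases}\xi(a_h^{-1}aa_g)\,v_h&\text{if }g\preceq h,\\0&\text{otherwise.}\end{cases}
\end{gather*}

\begin{lem}\label{lem:bimodule}
These formulas make $B$ an algebra and $N$ an $(A,B)$-bimodule. The vector $v_g$ has weight $g(\fm)$. If $q$ is a path starting at $g$, then $w_qv_g\ne0$ exactly when $q$ lies in $\Si$. In that case $w_pv_g=\xi([p/q])w_qv_g$ for all parallel paths $p$.
\end{lem}
\begin{proof}
The space $A_{h-g}$ is spanned by elements $w_pr$, where $p$ goes from $g$ to $h$ and $r\in R$. If $q$ is a parallel path in $\Si$, then
\[
a_h^{-1}w_pra_g=(a_h^{-1}w_qa_g)\,[p/q]\,(-g)(r)\in R_\Si.
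\]
So $av_g$ is well defined, and the assertions about weights and paths follow using (A1).

It suffices to check $a'(av_g)=(a'a)v_g$ for $a=w_pr$ and $a'=w_{p'}r'$. If $p'p$ lies in $\Si$, this follows from the multiplicativity of $\xi$. Otherwise both sides vanish.

Conjugation by $a_c$, for $c\in G$, preserves $R_\Si$ and $\xi$. Hence $\theta(g,c)\theta(g+c,d)$ and $\theta(c,d)\theta(g,c+d)$ both equal $\xi(a_{g+c+d}^{-1}a_ga_ca_d)$. So $B$ is an algebra and $N$ is a right $B$-module. For the same reason, $(av_g)b_c$ and $a(v_gb_c)$ both equal $\xi(a_{h+c}^{-1}aa_ga_c)v_{h+c}$ if $g\preceq h$. Otherwise both are zero.
\end{proof}

The algebra $B$ is a noncommutative torus, with
\[
b_cb_d=\xi(a_c^{-1}a_d^{-1}a_ca_d)\,b_db_c.
\]
Its finite-dimensional simple modules are well known; see \cite[Section 4.2]{H1}. Let $G_0$ be the group of all $c$ for which $b_c$ is central. Such modules exist if and only if $[G:G_0]$ is finite. They then have dimension $[G:G_0]^{1/2}$ and are parametrized by their central characters, that is, by $(K^*)^{\rank G}$. Each has a basis in which all $b_c$ act by monomial matrices.

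For a finite-dimensional simple $B$-module $U$ we define
\[
M(\Si,\xi,U)=N\otimes_BU=\bigoplus_{s\in S}v_s\otimes U,
\]
where $S\ni0$ is a set of representatives for the $G$-orbits of vertices of $\Si$. Let $Z$ be one of the letters $X_i,Y_i$, and let $s\in S$. If the arrow labelled $Z$ starting at $s$ is not in $\Si$, then $Z$ kills $v_s\otimes U$. Otherwise write its endpoint as $s'+c$ with $s'\in S$ and $c\in G$. Then
\begin{equation}\label{eq:action}
Z(v_s\otimes y)=\xi(a_c^{-1}a_{s'}^{-1}Za_s)\;v_{s'}\otimes b_cy\qquad(y\in U).
\end{equation}

\subsection{The main theorem}
An element $a\in A_c$ with $c\in G$ acts on $v_s\otimes U\cong U$ as a scalar multiple of $b_c$. The scalar is independent of $U$ and vanishes exactly when $av_s=0$. We use this to tell the summands apart.

\begin{lem}\label{lem:separate}
Let $M(\Si,\xi,U)$ and $M(\Si',\xi',U')$ be two modules as above, and let $L$ be a subgroup of finite index in both stabilizers. If there is a nonzero $A_L$-linear map $v_s\otimes U\to v'_{s'}\otimes U'$, then $(\Si',\xi')$ is the translate of $(\Si,\xi)$ by $s'-s$.
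\end{lem}
\begin{proof}
A homogeneous element of $A_L$ acts on each of the two spaces either bijectively or as zero. Hence $v_s$ and $v'_{s'}$ are killed by the same homogeneous elements of $A_L$.

By Lemma \ref{lem:bimodule}, these elements determine the weight of $v_s$. They also determine which words label paths $q$ in $\Si$ from $s$ to a vertex of $s+L$. For such $q$ they determine each $\xi([p/q])$, which is the unique $\la$ with $(w_p-\la w_q)v_s=0$. By Lemma \ref{lem:directed}a), every path in $\Si$ can be prolonged to an $L$-translate of such a path $q$. As the pair is invariant under $L$, these data determine its translate by $-s$. The same data determine the translate of $(\Si',\xi')$ by $-s'$.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be a regular TGWA whose base ring $R$ is noetherian. From each translation class of locally finite admissible pairs choose one pair $(\Si,\xi)$ with $0\in\Si$. For each of them let $U$ run over the isomorphism classes of finite-dimensional simple modules over its torus $B$. Then the modules $M(\Si,\xi,U)$ form a complete list of pairwise non-isomorphic locally finite simple weight $A$-modules. Their weight multiplicities are
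\begin{equation}\label{eq:mult}
\dim M(\Si,\xi,U)_{g(\fm)}=|S\cap(g+\Z^n_\fm)|\cdot[G:G_0]^{1/2}.
\end{equation}
\end{thm}
\begin{proof}
Formula \eqref{eq:mult} holds for every admissible pair by Lemma \ref{lem:bimodule}. It shows that the module is locally finite if and only if the pair is.

\emph{Simplicity.} This step applies to every admissible pair. A subspace of the finite-dimensional space $U$ which is stable under $b_c$ is stable under $b_c^{-1}$. By Lemma \ref{lem:directed}b), each $v_s\otimes U$ is therefore a simple $A_G$-module. These modules, for $s\in S$, are pairwise non-isomorphic by Lemma \ref{lem:separate}. So a nonzero $A$-submodule contains one of them. By (A2) and \eqref{eq:action} it contains them all.

\emph{Uniqueness.} Suppose that two modules $M=M(\Si,\xi,U)$ and $M'=M(\Si',\xi',U')$ in the list are isomorphic, and let $G,G'$ be the stabilizers. If $c\in G$ and $0\preceq c$, some word of degree $c$ acts bijectively on $v_0\otimes U$. So it is not nilpotent on $M'_\fm$. But $M'$ is graded by $\Z^n/G'$, and $M'_\fm$ is a finite-dimensional graded subspace. Hence $c$ has finite order modulo $G'$. By Lemma \ref{lem:directed}b) and symmetry, $G\cap G'$ has finite index in $G$ and in $G'$.

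By Lemma \ref{lem:separate} the two pairs are translates of each other, so they are equal. By the same lemma the isomorphism maps $v_0\otimes U$ onto $v_0\otimes U'$. It commutes with $b_c$ whenever $0\preceq c$, hence with all of $B$. Thus $U\cong U'$.

\emph{Completeness.} Let $M$ be a locally finite simple weight module. Take the pair $(\Si,\xi)$ and the spaces $V_g$ of Proposition \ref{prop:pair}. After translating the pair and shifting the indices of the $V_g$ accordingly, we may assume that $0\in\Si$, and that the pair is the chosen representative if it is locally finite. We write $\fm$ for its weight.

Each arrow of $\Si$ gives an isomorphism between two of the lines $V_g$, so vectors can be transported along walks in $\Si$. Transport around a closed walk $\ga$ is multiplication by $\xi(\langle\ga\rangle)$. To see this, identify the lines along $\ga$ by means of the paths $q_h$ in \eqref{eq:closed}. By \eqref{eq:xi}, an arrow $\al\colon h\to h'$ then acts as the scalar $\xi([q_{h'}\al/q_h])$.

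Fix $0\ne y_0\in V_0$, and let $y_g$ be its transport along $\ga_g$. For an arrow $\al\colon g\to h$ of $\Si$ we get $w_\al y_g=\xi(a_h^{-1}w_\al a_g)y_h$. The labels of the other arrows starting at $g$ kill $y_g$, and $y_g$ has weight $g(\fm)$. So $v_g\mapsto y_g$ is a nonzero element of the left $B$-module $\Hom_A(N,M)$.

This module has dimension at most $\dim M_\fm$. Indeed, the members of a finite-dimensional subspace are distinguished by their values on finitely many $v_g$. These vertices have a common predecessor $c\in G$, so evaluation at $v_c$ embeds the subspace in $M_\fm$. Consequently $\Hom_A(N,M)$ has a finite-dimensional simple submodule $U$. The evaluation map $N\otimes_BU\to M$ is nonzero and both modules are simple, so it is an isomorphism. By \eqref{eq:mult} the pair is locally finite.
\end{proof}

\begin{cor}\label{cor:monomial}
If $R$ is noetherian, every locally finite simple weight module has a basis of weight vectors such that each $X_i$ and $Y_i$ maps every basis vector to a multiple of a basis vector.
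\end{cor}
\begin{proof}
Use \eqref{eq:action} and a basis of $U$ in which the $b_c$ are monomial.
\end{proof}

\begin{remark}
Let $p$ be a path in $\Si$ starting at $g$. By Lemma \ref{lem:bimodule}, $w_p^*w_p\notin g(\fm)$ if and only if the reverse of $p$ also lies in $\Si$. So $M(\Si,\xi,U)$ has no proper inner breaks exactly when $\Si$ contains the reverse of each of its arrows. Then $\Si$ is a connected component of $\Delta$ with the breaks removed, and $\xi$ is determined by $\fm$. The vertex set of $\Si$, the group $G$ and the torus $B$ become $\tilde G_\fm$, $G_\fm$ and $B_\fm^{(1)}$ of \cite{H1}, and we recover the classification given there.
\end{remark}

\subsection{Shortest paths}
Suppose $R$ is a domain. Let $\nu$ be a valuation of its fraction field which is nonnegative on $R$ and has residue field $K$. Give both arrows of an edge the length $\nu(r)$, where $r$ is the element attached to the edge, and let $\ell(p)$ be the total length of a path $p$. Call $\Si$ \emph{$\nu$-convex} if each path in $\Si$ has minimal length among the parallel paths in $\Delta$, and all parallel paths of that length also lie in $\Si$.

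\begin{prop}\label{prop:short}
The homomorphisms $\xi\colon R_\Si\to K$ satisfying (A1) are the restrictions of the residue maps of those $\nu$ for which $\Si$ is $\nu$-convex.
\end{prop}
\begin{proof}
For an arrow $\al$ with reverse $\al^*$ we have $\ell(\al)=\nu\langle\al\rangle+\nu\langle\al^*\rangle$. Put $\delta(\al)=\nu\langle\al\rangle-\nu\langle\al^*\rangle=-\delta(\al^*)$. Relation \eqref{eq:rel2}, for $(i,j)$ and for $(j,i)$, shows that $\delta$ sums to zero around each unit square. So its sum along a path depends only on the endpoints. Since $2\nu\langle\al\rangle=\ell(\al)+\delta(\al)$, we obtain
\[
2\nu([p/q])=\ell(p)-\ell(q).
\]
Thus $\Si$ is $\nu$-convex if and only if $R_\Si$ lies in the valuation ring and the residue map satisfies (A1). Finally, as $K$ is algebraically closed, every homomorphism $R_\Si\to K$ extends to the residue map of a valuation ring of the fraction field \cite[Theorem 5.21]{AM}.
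\end{proof}

If $R$ is a Dedekind domain, the only valuation centred at $\fm$ is the $\fm$-adic one. Then $\xi$ is determined by $\fm$, and $G$ is the stabilizer of $\Si$ in $\Z^n_\fm$. Admissibility is then a combinatorial condition on a lattice with integer edge lengths, extending the description by regions in \cite{H2}.

\subsection{Two examples}
In both examples $n=2$ and $\mu_{12}=\mu_{21}=1$, and \eqref{eq:consistent} is immediate. The first shows that $\xi$ is not determined by $\Si$ and $\fm$ in general.

\begin{example}\label{ex:family}
Let $R=K[t_1,t_2]$, and let $\si_1=\si_2$ interchange $t_1$ and $t_2$. Let $\Si$ consist of all arrows labelled $X_1$ or $X_2$. By \eqref{eq:square}, $R_\Si=K[t_1,(t_2/t_1)^{\pm1}]$, and (A1) says that $\xi(t_1)=0$. The value $\la=\xi(t_2/t_1)\in K^*$ is arbitrary, and translation by $e_1$ or $e_2$ inverts it. For $\la\ne\pm1$ we have $G=\{g\mid g_1+g_2\text{ is even}\}$. The torus $B$ is commutative, since $X_1^2$ commutes with $X_2$. We obtain a three-parameter family of two-dimensional simple modules, all supported at the single weight $(t_1,t_2)$.
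\end{example}

The second shows that the noetherian hypothesis cannot be omitted.

\begin{example}\label{ex:wild}
Let $R=K[r_k\mid k\in\Z]$, $\si_1(r_k)=r_{k-1}$, $\si_2=\si_1^{-1}$, $t_1=r_0$ and $t_2=r_{-1}$. Let $\fm$ be generated by all $r_k$. Give the $X_2$-arrow starting at $g$ the index $g_1-g_2-1$. For a path $p$ labelled by $X_1$ and $X_2$, let $m(p)$ be the product of the $r_k$ over the indices $k$ of its $X_2$-arrows. By \eqref{eq:square}, $[p/q]=m(p)/m(q)$.

So for $g_1,g_2\ge0$ the right $R$-module $A_g$ is isomorphic to the ideal generated by the $m(p)$, with $p$ going from $0$ to $g$. These monomials all have degree $g_2$, so the distinct ones give a basis of $A_g/A_g\fm$. A word of this degree which contains some $Y_i$ lies in $A_g\fm$. Hence $A/(\fm,Y_1,Y_2)$ is obtained from the free algebra $K\langle X_1,X_2\rangle$ by identifying words with the same degree and the same monomial.

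Call a word \emph{sparse} if any two letters $X_2$ are separated by at least three letters $X_1$. Successive indices of a sparse word increase by at least $2$, while successive indices of an arbitrary word decrease by at most $1$. So a sparse word is identified with no other word. Therefore $A$ maps onto
\[
K\langle X_1,X_2\rangle/(X_2^2,\ X_2X_1X_2,\ X_2X_1^2X_2).
\]

Let $P,P'$ be invertible matrices generating $\End(K^d)$, and let $M=W_0\oplus\cdots\oplus W_4$ with each $W_j=K^d$. Let $X_1$ act as the identity $W_j\to W_{j+1}$ for $j<4$ and kill $W_4$. Let $X_2$ act as $P\colon W_3\to W_0$ and $P'\colon W_4\to W_0$, and kill the other summands. Then $M=M_\fm$ is an $A$-module. Every nonzero submodule meets $W_0=X_2M$, on which $X_2X_1^3$ and $X_2X_1^4$ act as $P$ and $P'$. So $M$ is simple, and it determines $(P,P')$ up to simultaneous conjugation. A basis as in Corollary \ref{cor:monomial} would make $P$ and $P'$ monomial in a common basis. This is impossible if $d=2$ and $P^2$ does not commute with $P'^2$.
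\end{example}

\section{Application to quantized Weyl algebras}\label{sec:qweyl}

\subsection{Algebras of type $(A_1)^n$}
Assume that $R$ is noetherian and that $\si_i(t_j)\in K^*t_j$ for $i\ne j$. By \eqref{eq:square} and $Y_i=t_iX_i^{-1}$, letters with different indices then commute up to nonzero scalars. Fix $\fm$ with $R/\fm=K$, and let $t_i(g)\in K$ be the residue of $(-g)(t_i)$. Put
\[
\be_i=\{k\in\Z\mid t_i(ke_i)=0\}.
\]
The edge between $g$ and $g+e_i$ is a break if and only if $g_i\in\be_i$. The breaks with given $i$ and $g_i$ form a \emph{wall}.

Let $\ep\in\{0,1,-1\}^n$, with $\ep_i=0$ whenever $\be_i$ is empty. If $\ep_i\ne0$, put $D_i=\Z$. If $\ep_i=0$, let $D_i$ be the largest interval of integers which contains $0$ and contains no pair $k,k+1$ with $k\in\be_i$. Put
\[
D_\ep=D_1\times\cdots\times D_n,\qquad
G_\ep=\{c\in\Z^n_\fm\mid c_i=0\text{ whenever }D_i\ne\Z\}.
\]
We call $\ep$ \emph{allowed} if some $c\in G_\ep$ has $\ep_ic_i>0$ for all $i$ with $\ep_i\neq0$.

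Let $Z_i=X_i$ if $\ep_i\ge0$ and $Z_i=Y_i^{-1}$ if $\ep_i=-1$, and write $Z^g=Z_1^{g_1}\cdots Z_n^{g_n}$. Let $N_\ep$ be the $K$-span of the $Z^g$ with $g\in D_\ep$, and let $B_\ep$ be the $K$-span of the $Z^c$ with $c\in G_\ep$. The torus $B_\ep$ acts on $N_\ep$ by right multiplication. Give $Z^g$ the weight $g(\fm)$ and put
\begin{equation}\label{eq:A1n}
\begin{aligned}
X_i\cdot Z^g&=Z_iZ^g,&\quad Y_i\cdot Z^g&=t_i(g-e_i)Z_i^{-1}Z^g&\quad&(\ep_i\ge0),\\
X_i\cdot Z^g&=t_i(g)Z_iZ^g,&Y_i\cdot Z^g&=Z_i^{-1}Z^g&&(\ep_i=-1).
\end{aligned}
\end{equation}
Here a monomial whose degree is not in $D_\ep$ is read as zero.

\begin{thm}\label{thm:A1n}
The locally finite simple weight modules $M$ with $M_\fm\ne0$ are, without repetition, the modules $N_\ep\otimes_{B_\ep}U$, where $\ep$ is allowed and $U$ is a finite-dimensional simple $B_\ep$-module. All their nonzero weight spaces have dimension $\dim U$.
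\end{thm}
\begin{proof}
By Theorem \ref{thm:main} we must find the admissible pairs of weight $\fm$ with $0\in\Si$. Call a path \emph{monotone} if it does not contain both $X_i$ and $Y_i$ for any $i$. Let $p_0$ be monotone and parallel to $p$. Sorting the letters of $p$ by index and cancelling, we see that $[p/p_0]\in K^*T\subseteq R$. It lies in $\fm$ if and only if $p$ crosses some wall in both directions.

Let $(\Si,\xi)$ be admissible, let $q$ be a path in $\Si$, and let $p_0$ be a parallel monotone path. Applying $\xi$ to $[q/p_0][p_0/q]=1$ shows that $p_0$ lies in $\Si$ and that $q$ crosses no wall in both directions.

Suppose $\Si$ contains an arrow $g\to g+e_i$ on a break. Choose $c\in G$ with $g+e_i\preceq g+c$. The wall cannot be crossed again, so $c_i>0$. Now $g+d\preceq g+d+c$ for all $d\in G$. By (A2), every vertex of $\Si$ therefore has successors with arbitrarily large $i$th coordinate and predecessors with arbitrarily small $i$th coordinate. Using monotone paths, we find that both $X_i$-arrows at every vertex lie in $\Si$. Hence no $Y_i$-arrow on a break does. Put $\ep_i=1$ in this case, $\ep_i=-1$ in the symmetric case, and $\ep_i=0$ if $\Si$ has no arrow on a break in direction $i$.

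As $\Si$ is connected and contains all edges at its vertices that are not breaks, it equals the following quiver $\Si_\ep$. The vertex set is $D_\ep$. The arrows are all arrows between these vertices, except those which cross a wall in a direction $-\ep_ie_i$.

Conversely, if $q$ lies in $\Si_\ep$, then $[q/p_0]\notin\fm$. So $R_{\Si_\ep}$ is contained in the localization of $R$ at $T\setminus\fm$, and the residue map has a unique extension $\xi$ to $R_{\Si_\ep}$. A path $p$ parallel to $q$ which leaves $\Si_\ep$ crosses some wall in a direction in which $q$ does not. It must then cross that wall in both directions. This proves (A1).

An element $c\in\Z^n_\fm$ permutes the walls. So $D_\ep+c$ equals $D_\ep$ if $c\in G_\ep$, and is disjoint from $D_\ep$ otherwise. Thus the stabilizer of the pair is $G_\ep$, and each coset of $\Z^n_\fm$ contains at most one orbit of vertices.

If $c$ shows that $\ep$ is allowed, then $g\preceq h+kc$ for any $g,h\in D_\ep$ and large $k$, so (A2) holds. If (A2) holds, take a monotone path in $\Si_\ep$ from some $g$ to $g+\ep$ whose arrows all lie on breaks. Any $c\in G_\ep$ with $g+\ep\preceq g+c$ then shows that $\ep$ is allowed.

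Different $\ep$ give quivers which are not translates of each other, since $\ep$ records the labels of the arrows without a reverse. Finally, we may take $a_g=Z^g$. Then $N=N_\ep$, $B=B_\ep$, and the action of $A$ is \eqref{eq:A1n}.
\end{proof}

\subsection{Quantized Weyl algebras of arbitrary rank}
Let $q_i\in K\setminus\{0,1\}$, and let $\la_{ij}=\la_{ji}^{-1}\in K^*$. The quantized Weyl algebra $A_n^{\bar q,\Lambda}$ has generators $X_i,Y_i$ and relations
\begin{gather*}
X_iX_j=q_i\la_{ij}X_jX_i,\qquad Y_iY_j=\la_{ij}Y_jY_i\qquad(i<j),\\
X_iY_j=\la_{ji}Y_jX_i,\qquad X_jY_i=q_i\la_{ij}Y_iX_j\qquad(i<j),\\
X_iY_i-q_iY_iX_i=1+\sum_{k<i}(q_k-1)Y_kX_k.
\end{gather*}
It is a regular TGWA of type $(A_1)^n$ over $R=K[t_1,\ldots,t_n]$; see \cite[Section 2.2]{H1} and \cite[Theorem 4.1]{FH2}. Put $f_j=1+\sum_{k\le j}(q_k-1)t_k$. Then $R=K[f_1,\ldots,f_n]$, and $\si_i(f_j)$ equals $q_if_j$ for $i\le j$ and $f_j$ for $i>j$.

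\begin{thm}\label{thm:qweyl}
Let $\fm=(f_1-\zeta_1,\ldots,f_n-\zeta_n)$ with $\zeta_j\in K$, and put $\zeta_0=1$. The locally finite simple weight $A_n^{\bar q,\Lambda}$-modules with $M_\fm\ne0$ are those of Theorem \ref{thm:A1n}, for the data
\begin{align*}
\Z^n_\fm&=\{c\in\Z^n\mid q_1^{c_1}\cdots q_j^{c_j}=1\text{ whenever }\zeta_j\ne0\},\\
\be_j&=\{k\in\Z\mid\zeta_j=q_j^k\zeta_{j-1}\},\\
t_j(g)&=q_1^{-g_1}\cdots q_{j-1}^{-g_{j-1}}\,\frac{q_j^{-g_j}\zeta_j-\zeta_{j-1}}{q_j-1},\\
Z_iZ_j&=\begin{cases}q_i\la_{ij}Z_jZ_i&\text{if }i<j\text{ and }\ep_j\ge0,\\
\la_{ij}Z_jZ_i&\text{if }i<j\text{ and }\ep_j=-1.\end{cases}
\end{align*}
As $\fm$ varies, every finite-dimensional simple module occurs. If all $q_i$ and $\la_{ij}$ are roots of unity, then every simple module occurs.
\end{thm}
\begin{proof}
The first three formulas follow from the action on the $f_j$ and from $t_j=(f_j-f_{j-1})/(q_j-1)$; compare \cite[Section 6.1]{H1}. The last is read off from the defining relations.

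A nonzero finite-dimensional module contains a common eigenvector of $R$, and the weight vectors span a submodule. So a finite-dimensional simple module is a weight module. If all parameters are $l$th roots of unity, then the $X_i^l$ and $Y_i^l$ are central, and the algebra is a finite module over the subalgebra they generate. All its simple modules are then finite-dimensional.
\end{proof}

The modules in \cite[Theorem 6.14]{H1} are those with $n=2$ and $\ep=0$. The module in \cite[Example 6.7]{H1}, which that theorem leaves out, has $\zeta_1=\zeta_2=0$ and $\ep=(0,1)$. Here $G_\ep=\Z^2$, and $B_\ep$ is the torus with relation $Z_1Z_2=q_1\la_{12}Z_2Z_1$.

\begin{thebibliography}{99}
\bibitem{AM} Atiyah, M. F., Macdonald, I. G., \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.
\bibitem{B} Bavula, V., \emph{Generalized Weyl algebras and their representations}, Algebra i Analiz 4 (1992), 75--97.
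\bibitem{BBF} Bekkert, V., Benkart, G., Futorny, V., \emph{Weyl algebra modules}, arXiv:math/0202222.
\bibitem{Be} Bera, S., \emph{Simple modules over second quantum Weyl algebra}, arXiv:2412.17261.
\bibitem{BM1} Bera, S., Mukherjee, S., \emph{Simple modules over quantized Weyl algebras at roots of unity}, arXiv:2310.04046.
\bibitem{BM2} Bera, S., Mukherjee, S., \emph{Simple modules and Azumaya loci over the PI quantized Weyl algebras}, arXiv:2310.04048.
\bibitem{DGO} Drozd, Yu., Guzner, B., Ovsienko, S., \emph{Weight modules over generalized Weyl algebras}, J. Algebra 184 (1996), 491--504.
\bibitem{FH1} Futorny, V., Hartwig, J. T., \emph{On the consistency of twisted generalized Weyl algebras}, arXiv:1103.4374.
\bibitem{FH2} Futorny, V., Hartwig, J. T., \emph{Multiparameter twisted Weyl algebras}, J. Algebra 357 (2012), 69--93; arXiv:1103.5500.
\bibitem{FRS} Futorny, V., Rigal, L., Solotar, A., \emph{Weight modules of quantized Weyl algebras}, arXiv:1812.02118.
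\bibitem{GRW} Gaddis, J., Rosso, D., Won, R., \emph{Higher rank Bell--Rogalski algebras}, arXiv:2506.20393.
\bibitem{H1} Hartwig, J. T., \emph{Locally finite simple weight modules over twisted generalized Weyl algebras}, J. Algebra 303 (2006), 42--76; arXiv:math/0502352.
\bibitem{H2} Hartwig, J. T., \emph{Noncommutative fiber products and lattice models}, arXiv:1612.08125.
\bibitem{HS} Huneke, C., Swanson, I., \emph{Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.
\bibitem{KRS} Keeler, D. S., Rogalski, D., Stafford, J. T., \emph{Na\"{\i}ve noncommutative blowing up}, Duke Math. J. 126 (2005), 491--546.
\bibitem{MPT} Mazorchuk, V., Ponomarenko, M., Turowska, L., \emph{Some associative algebras related to $U(\mathfrak g)$ and twisted generalized Weyl algebras}, Math. Scand. 92 (2003), 5--30.
\bibitem{MT} Mazorchuk, V., Turowska, L., \emph{Simple weight modules over twisted generalized Weyl algebras}, Comm. Algebra 27 (1999), 2613--2625.
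\bibitem{NS} Nevins, T. A., Sierra, S. J., \emph{Moduli spaces for point modules on na\"{\i}ve blowups}, arXiv:1009.2061.
\bibitem{NR} Northcott, D. G., Rees, D., \emph{Reductions of ideals in local rings}, Proc. Cambridge Philos. Soc. 50 (1954), 145--158.
\bibitem{Ra} Razmyslov, Yu. P., \emph{On a problem of Kaplansky}, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973), 483--501.
\bibitem{Re} Rees, D., \emph{Generalizations of reductions and mixed multiplicities}, J. London Math. Soc. (2) 29 (1984), 397--414.
\end{thebibliography}
\end{document}
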